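\documentclass[prd,aps,a4paper,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Gravitational bremsstrahlung waveform to all post-Minkowskian orders in the extreme-mass-ratio limit: convergence and exact radius}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The frequency-domain waveform emitted by a small mass scattering off a Schwarzschild black hole of mass $M$ is studied to all post-Minkowskian (PM) orders, with full dependence on the velocity $V$ and with all multipoles included.
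To first order in the mass ratio it is shown to be the tail phase $\epsilon^{i\epsilon}$ times a holomorphic function of $GM/b$ and $\epsilon^2\ln\epsilon$, where $b$ is the impact parameter and $\epsilon=2GM\omega$.
The PM series, so far computed to finite order, therefore converges to the exact waveform with a geometrically small remainder.
For $\epsilon$ below a universal constant the radius of convergence in $GM/b$ is determined exactly, at every velocity, by the complexified geodesic scattering angle.
It does not depend on the frequency, and behaves as $V^2$ at small velocity and as $1/(2\gamma)$ at large Lorentz factor.
In the same frequency range the series of each single multipole converges up to the capture threshold if $V\ge0.222$.
The combined PM and post-Newtonian expansion is shown to converge as well.
\end{abstract}

\maketitle

\section{Introduction}

The radiation from a distant encounter of two masses has been known at leading post-Minkowskian (PM) order since the work of Peters \cite{Peters} and of Kovacs and Thorne \cite{KT}.
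For arbitrary masses, amplitude methods have supplied the one-loop correction \cite{oneloop}, and the $O(G^4)$ term has been obtained in a post-Newtonian (PN) expansion \cite{twoloop}.

Much higher orders are accessible at first order in the mass ratio (1SF), where the Teukolsky equation applies.
Geralico computed the frequency-domain waveform through 5PM order \cite{Ger1} and then through 8PM order \cite{Ger2}, with 6PN accuracy.
Kavanagh, Parra-Martinez and Usseglio \cite{KPU} identified one family of integrals which generates the time-domain waveform at any PM and PN order, and reached relative order 10PM--10PN (10PM--20PN for the quadrupole).
Maggio, Parra-Martinez and Usseglio \cite{MPU} obtained the quadrupolar waveform exactly in the velocity through relative 6PM order, with eight master integrals sufficient at every order.
Cipriani {\it et al.} \cite{Cipriani} resummed the PM or PN corrections at a given order in the soft expansion.

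To my knowledge it has not been established whether the PM series sums to the waveform at nonzero frequency.
The answer is not obvious \cite{DP}.
When the heavy body is replaced by a shock wave, the PM series of the time-domain waveform diverges factorially \cite{Bohnenblust}.
In the zero-frequency limit, on the other hand, Di Vecchia, Heissenberg, Russo and Veneziano \cite{DHRV} found a finite radius of convergence.
At large Lorentz factor it reproduces the restriction $\chi\lesssim1/\gamma$ on the scattering angle discussed by D'Eath \cite{DEath} and by Kovacs and Thorne.
The convergence of the PN series of the $(2,2)$ mode has also been examined by means of high-order coefficients \cite{Priming}.

Here the finite-order waveform of Ref.~\cite{Ger2} is extended to a convergent expansion to all orders, exact in the velocity and summed over all multipoles.
Theorem~\ref{thm:PM} proves that the PM series converges to the exact 1SF waveform.
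It also gives the exact radius of convergence whenever $M\omega$ is below a universal constant.
Theorem~\ref{thm:PN} proves that the double PM--PN series, whose first terms are those of Ref.~\cite{Ger2}, converges too.
The main difficulty is that both the logarithms of $G$ and the radial functions must be controlled uniformly in the multipole order.
This is done in Appendix~\ref{app}.

Units are such that $G=c=1$.
The letter $C$ stands for positive constants which may change from line to line and never depend on the multipole indices $l,m$.

\section{Hyperbolic-like geodesics at complex coupling}
\label{sec:geo}

A particle of mass $\mu$ moves in the equatorial plane of a Schwarzschild black hole of mass $M$, with impact parameter $b$ and velocity at infinity $0<V<1$.
Set
\beq
\gamma=(1-V^2)^{-1/2},\qquad p=\gamma V,\qquad g=\frac Mb,\qquad w=\frac br,\qquad f=1-\frac{2M}r .
\eeq
The geodesic equations read
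\beq
\label{geo}
\frac{dr}{d\tau}=p\sqrt P,\qquad \frac{dt}{d\tau}=\frac\gamma f,\qquad \frac{d\phi}{d\tau}=\frac{bp}{r^2},\qquad
P=1+\frac{2g}{p^2}w-w^2+2gw^3,
\eeq
with $\sqrt P<0$ on the incoming leg.
As in Ref.~\cite{Ger2}, $t=\phi=0$ at periastron.
Then $\phi\to\pm\Phi$ at the two ends of the orbit, with
\beq
\Phi(g)=\frac{\pi+\chi(g)}2=\int_0^{w_p}\frac{dw}{\sqrt P},
\eeq
where $w_p$ is the root of $P$ that tends to $1$ as $g\to0$.

The discriminant of $P$ is $4[1+(1-18p^2-27p^4)g^2/p^4-16g^4/p^6]$.
It vanishes at $g=\pm g_+$ and $g=\pm ig_-$, where
\beq
\label{gpm}
g_\pm^2=\frac{p^2}{32}\left[\gamma(1+9p^2)^{3/2}\pm(1-18p^2-27p^4)\right].
\eeq
The value $g_+$ is the capture threshold, so scattering orbits have $0<g<g_+$.
Let $g_c=\min(g_+,g_-)$.
One has $g_c=g_+$ precisely when $p^2\ge(2\sqrt3-3)/9$, i.e., $V\ge0.2214\ldots$.

Now let $g$ be complex, at fixed $b$ and $V$.
The finite singular points of Eqs.~\eqref{geo} in the $r$ plane are $0$, $2M$ and the three zeros of $P$.
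Since $P=\gamma^2/p^2$ at $r=2M$, these five points are distinct for $0<|g|<g_c$.
When $g$ moves outward along a ray, their motion can be extended to a compactly supported isotopy of the plane, which carries integration paths along with it.
In particular, $\Phi$ is holomorphic in $|g|<g_c$, and $\Phi(\bar g)=\overline{\Phi(g)}$.

The radius of convergence of the waveform will turn out to be
\beq
\label{rho}
\rho(V)=\sup\left\{\rho'\le g_c:\ |\im\Phi(g)|<\xi_0\ \text{ for all }|g|<\rho'\right\},\qquad
\xi_0=\arcsinh\frac1p .
\eeq
Note that $\cosh\xi_0=1/V$ and $\rho>0$.

\begin{lemma}
\label{lem:geo}
If $g_-<g_+$, then $\rho<g_-$.
\end{lemma}

\begin{proof}
Put $g=i\tilde g$ with $0<\tilde g<g_-$, and $w=i\tilde w$.
Then $P=1-2\tilde g\tilde w/p^2+\tilde w^2+2\tilde g\tilde w^3$ has one real root and a conjugate pair, which contains $\tilde w_p$.
Since $P>0$ at $\tilde w=-1/(2\tilde g)$, the real root lies below this value.
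The three roots sum to $-1/(2\tilde g)$, so the pair has positive real part.
As $\tilde g\to g_-$ the pair therefore merges on the positive axis.

Integrate along the real $\tilde w$ axis from $0$ to $\re\tilde w_p$, and then vertically to $\tilde w_p$.
The first piece, $i\int d\tilde w/\sqrt P$, tends to $i\infty$, while the second stays bounded.
Hence $\im\Phi\to+\infty$.
\end{proof}

\section{Gravitational waveform}
\label{sec:wave}

The rescaled waveform $\W$ is defined by
\beq
h_+-ih_\times=\frac4r\int\frac{d\omega}{2\pi}\,\W\,e^{-i\omega(t-r_*)},\qquad
\W=\sum_{l\ge2}\sum_{m=-l}^l\W_{lm}(\omega)\,{}_{-2}Y_{lm}(\theta,\phi),
\eeq
with $r_*=r+2M\ln(r/2M-1)$.
Only $\omega>0$ is considered.
Introduce
\beq
z=\omega r,\qquad \beta=\omega b,\qquad \epsilon=2M\omega=2\beta g,\qquad \Lambda=l+\tfrac12,\qquad
\mathcal D_\pm=\partial_z\pm\frac if ,
\eeq
so that $f=1-\epsilon/z$.
Let $X^{\rm in}$ be the solution of the Regge--Wheeler equation
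\beq
\label{RW}
f\partial_z(f\partial_zX)+\left[1-f\left(\frac{l(l+1)}{z^2}-\frac{3\epsilon}{z^3}\right)\right]X=0
\eeq
which is ingoing at the horizon.
At infinity it behaves as $A^{\rm inc}e^{-i\omega r_*}+A^{\rm ref}e^{i\omega r_*}$.
The ingoing Teukolsky function is its Chandrasekhar transform $z^2f^2\mathcal D_+^2(zX^{\rm in})$ \cite{Chandra}.

In this notation the standard point-particle amplitude \cite{ST} is $\W_{lm}=(\mu/\omega)F_{lm}[X^{\rm in}/A^{\rm inc}]$, where
\beq
\label{F}
F_{lm}[X]=\frac{i\pi}{p\,d_l}\int_\Gamma\frac{dz}{z^2\sqrt P}\;e^{i\omega t-im\phi}\;\mathcal B_{lm}\left[z^2f^2\mathcal D_+^2(zX)\right].
\eeq
Here $\Gamma$ is the orbit, $d_l=(l-1)l(l+1)(l+2)-6i\epsilon$, and
\beq
\label{B}
\mathcal B_{lm}=\mathcal N^2S_2+2i\beta p\,\mathcal NS_1\left(\mathcal D_--\frac2z\right)
-\beta^2p^2S_0\left(\mathcal D_--\frac2z\right)\mathcal D_- ,\qquad
\mathcal N=\frac{\gamma+p\sqrt P}f .
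\eeq
The angular factors, all evaluated at $(\theta,\phi)=(\pi/2,0)$, are
\beq
S_0={}_{-2}Y_{lm},\qquad S_1=-\sqrt{(l-1)(l+2)}\;{}_{-1}Y_{lm},\qquad S_2=\sqrt{\frac{(l+2)!}{(l-2)!}}\;Y_{lm}.
\eeq
Since $|{}_sY_{lm}|^2\le(2l+1)/4\pi$, they obey $|S_j|\le Cl^{j+1/2}$.
As a check of the normalization, for $l=2$ and slow motion $X^{\rm in}/A^{\rm inc}\to2iz^3/15$.
Equation~\eqref{F} then gives the quadrupole formula $\W_{2m}=-\frac{2\sqrt6\,\pi}{15}\mu\omega^2\int dt\,e^{i\omega t}r^2Y^*_{2m}$.

For an unbound orbit the integrand oscillates with a growing amplitude, and the surface terms at infinity are to be discarded \cite{reg}.
As usual, the integral is thus defined by inserting $e^{-\alpha z}$ and letting $\alpha\to0^+$.

The radial function is not analytic at $\epsilon=0$, because of logarithms generated by the renormalized angular momentum \cite{MST}.
The next lemma turns $\epsilon^2\ln\epsilon$ into an independent variable $\lambda$.
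Let $x$ be $\omega$ times the isotropic radius, so that $z=x(1+\epsilon/4x)^2$.
Define
\beq
\label{Theta}
y=|x|,\qquad k=\sqrt{\Lambda^2+y^2},\qquad
\Theta=k-\Lambda\arcsinh\frac\Lambda y=\min_{\xi\in\mathbb R}\,(y\cosh\xi-\Lambda\xi).
\eeq
Let $\T$ be the monodromy $X(z)\mapsto X(e^{2\pi i}z)$, acting on solutions of Eq.~\eqref{RW} at $|z|>|\epsilon|$.

\begin{lemma}
\label{lem:rad}
There are absolute constants $0<\epsilon_0<1$ and $C$ with the following property.
For each $l\ge2$, Eq.~\eqref{RW} has a solution $X_l(z;\epsilon,\lambda)$, holomorphic in $|\epsilon|<\epsilon_0$, $|\lambda|<\epsilon_0$ for $|z|>|\epsilon|$, such that:

(a) For $0<\epsilon<\epsilon_0$, $X^{\rm in}/A^{\rm inc}=\epsilon^{i\epsilon}X_l(z;\epsilon,\epsilon^2\ln\epsilon)$.

(b) On the rays $x=e^{\pm i\pi/2}y$, $y>C|\epsilon|$,
\beq
\label{WKB}
X_l=c_\pm f^{-1/4}\left(\frac zk\right)^{1/2}(y+k)^{\mp i\epsilon}\exp\left[\Theta+O\!\left(\frac{\ln\Lambda}\Lambda\right)\right],\qquad
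y\partial_yX_l=[k+O(1)]X_l .
\eeq
The error terms are uniform in all variables, and the constants $c_\pm(l,\epsilon,\lambda)$ satisfy $(C\Lambda)^{-1}\le|c_\pm|\le C\Lambda$.

(c) The eigenvalues of $\T$ lie within distance $1/2$ of $1$, so that $\T^{\kappa}=\exp(\kappa\ln\T)$ is defined.
If $|\kappa\epsilon^2|\le\epsilon_0$, $|\arg x|\le2\pi$ and $y>C|\epsilon|$, then
\beq
\label{crude}
|\T^\kappa X_l|+|z\partial_z\T^\kappa X_l|\le Cy^{1/2}k^Ce^{\Theta}.
\eeq
\end{lemma}

The proof is given in Appendix~\ref{app}.
The essential point is that $\epsilon_0$ does not depend on $l$.

\section{Structure of the Fourier integrals}
\label{sec:int}

For a physical orbit, $\Gamma$ comes in from $z=+\infty$ below the cut of $\sqrt P$, turns around the periastron, and goes out above the cut.
At large $|z|$ in the right half-plane one has $|X|\le C|z|^Ce^{|\im z|}$ and $|e^{i\omega t}|\le C|z|^Ce^{-|\im z|/V}$, where the constants may here depend on $l$.
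Since $V<1$, the incoming leg can be rotated to $-i\infty$ and the outgoing leg to $+i\infty$.
The integral then converges exponentially and the regulator can be removed.

From now on $\Gamma$ is this rotated contour.
It consists of two tails $x=\pm iy$, $y\ge y_1$, on which $\sqrt P\to\pm1$, and of a compact middle part.
For small $g$ the middle part can be taken to cross the real axis at $z=\beta/2$.
Fix $V$ and $\beta$, and write
\beq
F_{lm}(g,\lambda)=F_{lm}[X_l(\,\cdot\,;2\beta g,\lambda)].
\eeq

\begin{proposition}
\label{prop}
$F_{lm}$ is holomorphic in $|g|<\min(g_c,\epsilon_0/2\beta)$, $|\lambda|<\epsilon_0$.
For every $\alpha>0$, uniformly on compact subsets of this domain,
\beq
\label{upper}
|F_{lm}|\le C\exp\left[-l(\xi_0-\alpha)+|m\im\Phi(g)|\right].
\eeq
At every point of the domain where $\im\Phi(g)>0$,
\beq
\label{lower}
\lim_{l\to\infty}\frac1l\ln|F_{ll}|=\im\Phi(g)-\xi_0 .
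\eeq
\end{proposition}

\begin{proof}
{\it Continuation.}
Choose $y_1$ so large that the tails stay far from the five singular points for all $|g|\le g_c$.
Integrating Eqs.~\eqref{geo} on the tails gives
\beq
\label{tails}
e^{i\omega t}=K_\pm\,y^{\pm i\epsilon n_0}e^{-y/V}\left[1+O(y^{-1})\right],\qquad
e^{-im\phi}=\exp\left[\mp im\Phi+\frac{m\beta}y+O\!\left(\frac m{y^2}\right)\right].
\eeq
Here $n_0=(1-\frac1{2p^2})/V$, and the $K_\pm$ are nonzero and independent of $l,m$.

For small $|g|$ the integrand is holomorphic in $(g,\lambda)$ on a fixed contour.
As $g$ moves outward along a ray, carry the middle part of $\Gamma$ by the isotopy of Sec.~\ref{sec:geo}.
Do the same with the path from the periastron that defines $t$ and $\phi$, and continue $X_l$ from the upper tail by means of Eq.~\eqref{RW}.
The solution reached on the lower tail is that of Lemma~\ref{lem:rad}(b) for small $g$, and hence for all $g$ by the identity theorem.

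Near each value of $g$ one contour can be kept fixed, and the estimates below show that the integral converges locally uniformly.
Thus $F_{lm}$ continues along every ray and is holomorphic in the stated domain.
For real $g>0$ the contour is the physical one.

{\it Upper bound.}
Equation~\eqref{RW} reduces all derivatives in Eq.~\eqref{F} to $X_l$ and $\partial_zX_l$, with coefficients bounded by powers of $l$ and $y$.
By Eqs.~\eqref{Theta}, \eqref{WKB} and \eqref{tails}, the integrand on the tails is at most
\beq
\label{tailbound}
C(ly)^C\exp\left[\Theta-\frac yV+\frac{Cl}{y_1}+|m\im\Phi|\right],
\eeq
where the constant in the exponent does not depend on $y_1$.
Use $\Theta\le y\cosh\xi-\Lambda\xi$ with $\xi<\xi_0$ close to $\xi_0$, so that $\cosh\xi<1/V$.
Taking $y_1$ large and integrating over $y$ gives the bound \eqref{upper} for the tails.

At $y=y_1$, Eq.~\eqref{Theta} shows that $X_l$ and $\partial_zX_l$ are $O(e^{-\xi l})$ for every $\xi$.
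The first-order system for $(X_l,\partial_zX_l/\Lambda)$ has coefficients $O(\Lambda)$ on the middle part.
By Gronwall's inequality the solution grows there by at most $e^{Cl}$, and also $|e^{-im\phi}|\le e^{Cl}$.
The middle part is therefore smaller than any exponential in $l$.

{\it Exact rate.}
Let $m=l$ and $\im\Phi>0$.
By Eq.~\eqref{tails}, the lower tail carries the factor $e^{-l\im\Phi}$ and the upper tail the factor $e^{l\im\Phi}$.
On the upper tail put $y=\Lambda\bar y$.
Then
\beq
\Theta-\frac yV=\Lambda H(\bar y),\qquad
H(\bar y)=\sqrt{1+\bar y^2}-\arcsinh\frac1{\bar y}-\frac{\bar y}V,\qquad
H'(\bar y)=\frac{\sqrt{1+\bar y^2}}{\bar y}-\frac1V .
\eeq
The function $H$ is real and strictly concave, with maximum $H(p)=-\xi_0$.
For $y_1$ large enough, Eq.~\eqref{tailbound} shows that the region outside a fixed neighbourhood of $\bar y=p$ contributes at a strictly smaller exponential rate.

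Inside this neighbourhood, Eqs.~\eqref{WKB} and \eqref{RW} show that $\partial_z$ acts on $X_l$ as $-ik/y$, up to relative errors $O(1/\Lambda)$.
Hence
\beq
z^2f^2\mathcal D_+^2(zX_l)=-z^3\left(\frac ky-1\right)^2X_l\,[1+o(1)].
\eeq
For $m=l$, $|S_2|$ is of exact order $l^{9/4}$, because $|Y_{ll}(\pi/2,0)|$ is of exact order $l^{1/4}$.
The other two terms of Eq.~\eqref{B} are $O(l^{3/2})$, so $\mathcal B_{ll}$ acts as $(\gamma+p)^2S_2[1+o(1)]$.

The integrand thus has the form
\beq
K_l\,e^{-il\Phi}\,a(\bar y)\,e^{\Lambda H(\bar y)}[1+o(1)].
\eeq
Here $|K_l|$ lies between two powers of $l$, and $a$ is continuous, nonzero and independent of $l$.
Laplace's method gives the rate \eqref{lower} for the upper tail.
The lower tail and the middle part have strictly smaller rates.
\end{proof}

At $g=0$ one has $\Phi=\pi/2$, and the leading saddle-point contributions of the two tails cancel, as they must for uniform motion.
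An imaginary part of $\Phi$ removes this balance.

\section{Results}

Let $F(g,\lambda)=\sum_{lm}F_{lm}(g,\lambda)\,{}_{-2}Y_{lm}$.
On a compact subset of
\beq
\label{bidisc}
|g|<\min(\rho,\epsilon_0/2\beta),\qquad|\lambda|<\epsilon_0,
\eeq
one has $|\im\Phi|\le\xi_0-2\alpha$ for some $\alpha>0$.
Equation~\eqref{upper} then gives $|F_{lm}|\le Ce^{-\alpha l}$.
The multipole sum converges uniformly, and $F$ is holomorphic in the bidisc \eqref{bidisc}, uniformly in the angles.

If $0<\epsilon<\epsilon_0$, then also $\epsilon^2|\ln\epsilon|<\epsilon_0$.
For such $\epsilon$ and $g<\rho$, Lemma~\ref{lem:rad}(a) gives the exact 1SF waveform as
\beq
\label{exact}
\W=\frac\mu\omega\,\epsilon^{i\epsilon}\,F(g,\epsilon^2\ln\epsilon).
\eeq
Its expansion in $G$ at fixed $V$, $b$ and $\omega$ is
\beq
\label{series}
\sum_{n}g^n\,\W^{(n)},\qquad
\W^{(n)}=\frac\mu\omega\oint\frac{dg'}{2\pi i\,g'^{\,n+1}}\;e^{i\epsilon'\ln\epsilon}\,F(g',\epsilon'^2\ln\epsilon),\qquad\epsilon'=2\beta g',
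\eeq
the integral being taken over a small circle.
Each $\W^{(n)}$ is a polynomial in $\ln\epsilon$ of degree at most $n$, exact in $V$.

An asymptotic expansion in powers and logarithms of $G$ is unique.
These are therefore the usual PM coefficients, by whatever method they are computed.
The $n$th term is of order $G^{n+1}$ in the strain, and the 8PM waveform of Ref.~\cite{Ger2} is the 6PN expansion of the terms with $n\le7$.

\begin{theorem}
\label{thm:PM}
Consider any scattering geodesic, $0<V<1$ and $0<g<g_+$, and any frequency with $0<2M\omega<\epsilon_0$.

(i) If $g<\rho(V)$, the PM series \eqref{series} converges to the exact 1SF waveform, absolutely and uniformly on the sphere.
Moreover,
\beq
\label{remainder}
\sup_{\theta,\phi}\Big|\W-\sum_{n\le N}g^n\W^{(n)}\Big|\le K\left(\frac g{g_1}\right)^{N+1},
\eeq
with $K$ independent of $N$, for any $g_1\in(g,\rho)$ such that $2\beta g_1<\epsilon_0$ and $(2\beta g_1)^2|\ln\epsilon|<\epsilon_0$.
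Such values of $g_1$ always exist.

(ii) If $g>\rho(V)$, the series diverges: its terms are unbounded in $L^1$ of the sphere.

(iii) If $g<g_c$, the PM series of each mode converges to $\W_{lm}$.
For $p^2\ge(2\sqrt3-3)/9$ this covers all scattering geodesics.
\end{theorem}

\begin{proof}
(i) The conditions on $g_1$ hold strictly at $g_1=g$, and hence for slightly larger values.
The function $e^{i\epsilon'\ln\epsilon}F(g',\epsilon'^2\ln\epsilon)$ is holomorphic in a neighbourhood of $|g'|\le g_1$.
By Eq.~\eqref{exact} it equals $\omega\W/\mu$ at $g'=g$.
Cauchy's estimates give Eq.~\eqref{remainder}.
The same argument applied to $F_{lm}$, with Proposition~\ref{prop}, proves (iii).

(ii) First, $\rho<g_c$.
This follows from $\rho<g<g_+$ if $g_c=g_+$, and from Lemma~\ref{lem:geo} otherwise.
By the definition of $\rho$ and the symmetry $\Phi(\bar g)=\overline{\Phi(g)}$, the maximum of $\im\Phi$ on $|g'|=\rho$ is $\xi_0$.
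Since $\im\Phi$ is harmonic and not constant, its maximum is larger on every larger circle.
There is thus a complex $g_2$ with $|g_2|<\min(g,g_c)$ and $\im\Phi(g_2)>\xi_0$.

Suppose that the terms $g^n\W^{(n)}$ were bounded in $L^1$.
Projecting on ${}_{-2}Y_{ll}$ gives $|\W^{(n)}_{ll}|\le Cl^{1/2}g^{-n}$ for all $l$ and $n$.
By Proposition~\ref{prop}, the Taylor series of the $(l,l)$ mode represents it at $g'=g_2$.
Summing this series yields
\beq
\left|F_{ll}\big(g_2,(2\beta g_2)^2\ln\epsilon\big)\right|\le Cl^{1/2}.
\eeq
By Eq.~\eqref{lower} the left-hand side grows exponentially with $l$, which is a contradiction.
\end{proof}

In particular, at any fixed $V$, $b$ and $\omega$ the PM series converges for all sufficiently small $GM$.
Under the conditions of part (i), the same holds for the spectra of radiated energy and angular momentum.
Indeed, these are quadratic in the modes, with weights polynomial in $m$.

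For $\rho<g<g_c$ the divergence comes entirely from the sum over multipoles, and it need not occur in every direction.
On the polar axis, for instance, only $|m|=2$ contributes, and Eq.~\eqref{upper} gives convergence for all $g<g_c$.

\subsection{The radius of convergence}

The condition $|\im\Phi|=\xi_0$ has a simple meaning.
It is the first point at which the Doppler factor $1-\mathbf n\cdot\mathbf V$, formed with a complexified asymptotic velocity, vanishes in some real direction $\mathbf n$.
The singularity found in Ref.~\cite{DHRV} for the zero-frequency spectrum lies at momentum transfer $Q^2=-4\mu^2$, i.e., at $\chi=\pm2i\xi_0$, which satisfies this condition.
Theorem~\ref{thm:PM} shows that the same mechanism governs the waveform at nonzero frequency.

For small $p$, Eq.~\eqref{gpm} gives $g_-=p^2[1+O(p^2)]$.
On any disc $|g|\le\hat g_0p^2$ with $\hat g_0<1$, the angle $\chi/2$ tends uniformly to the bounded function $\arctan(g/p^2)$, while $\xi_0\to\infty$.
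Hence
\beq
\rho=V^2\,[1+o(1)],\qquad V\to0 .
\eeq
This corresponds to Newtonian eccentricities larger than $\sqrt2$.

For large $p$ one can use the known expansion $\chi/2=a_1g+a_2g^2+a_3g^3+\cdots$, which is holomorphic in $(g,p^{-2})$ near the origin.
Its coefficients are
\beq
a_1=2+p^{-2},\qquad a_2=\frac{15\pi}8+O(p^{-2}),\qquad a_3=\frac{64}3+O(p^{-2}).
\eeq
On a small circle $|g|=\rho$, the maximum of $\im\chi/2$ is reached at $\arg g=\pi/2-2a_2\rho/a_1+O(\rho^3)$.
It equals $a_1\rho+(2a_2^2/a_1-a_3)\rho^3+O(\rho^5)$.
Equating this to $\xi_0=p^{-1}-p^{-3}/6+O(p^{-5})$ gives
\beq
\rho=\frac1{2p}\left[1-\left(\frac{225\pi^2}{512}-2\right)\frac1{p^2}+O(p^{-4})\right],\qquad p\to\infty .
\eeq
The restriction of D'Eath, Kovacs and Thorne thus becomes a sharp threshold, $\chi\simeq2/\gamma$.

\subsection{The combined PM--PN expansion}

Reference~\cite{Ger2} also expands in $p$, at fixed $u=\omega b/p$.
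Put $\hat g=g/p^2$, so that $\beta=up$ and $\epsilon=2u\hat gp^3$.
A second logarithm, $\ln\beta$, now appears.

\begin{theorem}
\label{thm:PN}
For every $u>0$ and $0<\hat g_0<1$ there are $p_0>0$ and a function $\tilde F(\hat g,p,\lambda,\lambda')$ such that
\beq
\W=\frac\mu\omega\,\epsilon^{i\epsilon}\,\tilde F(\hat g,p,\epsilon^2\ln\epsilon,\epsilon^2\ln\beta)
\eeq
for $0<\hat g<\hat g_0$ and $0<p<p_0$.
The function $\tilde F$ is holomorphic in $|\hat g|<\hat g_0$, $|p|<p_0$, $|\lambda|<\epsilon_0$, $|\lambda'|<\epsilon_0$, uniformly in the angles.
The PM--PN series in $\hat g$, $p$, $\ln\epsilon$ and $\ln\beta$ therefore converges absolutely to the exact 1SF waveform.
\end{theorem}

\begin{proof}
Use $\hat r=r/b$ as integration variable, so that $z=\beta\hat r$.
At $p=0$ the zeros of $P$ solve $\hat r^2+2\hat g\hat r-1=0$.
A root can be purely imaginary only if $|\hat g|\ge1$, so for $|\hat g|\le\hat g_0$ one root stays in each open half-plane.
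For small $p$ the remaining singular points are at $\hat r=O(p^2)$.

Hence $\Gamma$ can be taken to be a fixed line $\re\hat r=d>0$, for all complex $|\hat g|\le\hat g_0$ and $|p|\le p_0$.
On this line $\phi$ and $\omega t=u\gamma\int d\hat r/(f\sqrt P)$ are holomorphic in $(\hat g,p)$.
If $p_0$ is small, they satisfy
\beq
|\phi|\le C,\qquad |e^{i\omega t}|\le Ce^{-u|\hat r|/2}.
\eeq

For $\hat gp\ne0$, replace $X_l$ in Eq.~\eqref{F} by
\beq
\tilde X_l=\T^{\kappa'}X_l,\qquad \kappa'=\frac{\lambda'/\epsilon^2-\ln\beta}{2\pi i}.
\eeq
At the physical value $\lambda'=\epsilon^2\ln\beta$ this changes nothing.
When $p$ goes around the origin at fixed $\hat r$, the rotation of $z$ applies $\T$, while $\kappa'$ decreases by one.
Thus $\tilde X_l$ is single valued, and one may assume $|\arg p|\le\pi$.

For small $p_0$ one has $|\kappa'\epsilon^2|\le\epsilon_0$ and $C|\epsilon|<y\le2u|p\hat r|$, so Lemma~\ref{lem:rad}(c) applies.
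Choosing $e^\xi=1/(8|p|)$ in Eq.~\eqref{Theta} gives
\beq
|\tilde X_l|+|z\partial_z\tilde X_l|\le C(l+|\hat r|)^C\,(8|p|)^{l+1}e^{u|\hat r|/4}.
\eeq

By Eq.~\eqref{RW}, the integrand of Eq.~\eqref{F} is $p^{-1}e^{i\omega t-im\phi}d\hat r$ times a linear combination of $\tilde X_l$ and $z\partial_z\tilde X_l$.
The coefficients are bounded by $C(l+|\hat r|)^C$.
Therefore
\beq
|F_{lm}[\tilde X_l]|\le(C|p|)^l .
\eeq
After reducing $p_0$, the multipole sum converges uniformly to a bounded holomorphic function.
By Riemann's extension theorem this function extends across $\hat gp=0$.
\end{proof}

\section{Concluding remarks}

The 1SF bremsstrahlung waveform has been represented, to all PM orders and at arbitrary velocity, by one holomorphic function of two variables, Eq.~\eqref{exact}.
The expansion begun in Refs.~\cite{Ger1,Ger2} converges to the exact waveform, with or without a further PN expansion.
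For $2M\omega<\epsilon_0$ the PM series converges if $M/b<\rho(V)$ and diverges if $M/b>\rho(V)$, where $\rho$ is determined by geodesic motion alone.

The scope of these results is limited in three ways.
First, $\epsilon_0$ is shown to be positive and universal, but its value is not computed, and the borderline case $g=\rho$ is left open.
Second, no new coefficients are tabulated; the methods of Refs.~\cite{KPU,MPU} remain the practical way of obtaining them.
Third, the time-domain waveform and the total radiative losses involve arbitrarily large $M\omega$, so the convergence of their expansions does not follow.
There is therefore no conflict with the divergence found in Ref.~\cite{Bohnenblust}, which moreover concerns a different limit.

\appendix

\section{Radial functions}
\label{app}

This appendix proves Lemma~\ref{lem:rad}.
The estimates are of Liouville--Green type \cite{Olver}, and the link between the logarithms and the monodromy is familiar from Refs.~\cite{MST,Castro}.
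All constants are absolute.

Set
\beq
z=\epsilon\cosh^2\frac s2,\qquad x=\frac{\epsilon e^s}4,\qquad X=z^{1/2}f^{-1/4}\psi .
\eeq
With a prime denoting $d/ds$, Eq.~\eqref{RW} becomes
\beq
\label{Sch}
\psi''=(\Lambda^2-U)\psi,\qquad
U=\frac1{16\sinh^2(s/2)}+\frac{63}{16\cosh^2(s/2)}+\epsilon^2\,\frac{\cosh^6(s/2)}{\sinh^2(s/2)} .
\eeq
The potential $U$ does not depend on $l$.
It is $2\pi i$-periodic and holomorphic for $\sigma=\re s>0$.
For $\sigma\ge1$,
\beq
\label{Uas}
U=x^2+2\epsilon x+\tilde U,\qquad|\tilde U|\le C(e^{-\sigma}+|\epsilon|^2).
\eeq
The monodromy acts as $(\T\psi)(s)=-\psi(s+2\pi i)$.
The ingoing solution is the Frobenius solution $\psi^{\rm in}=s^{1/2-2i\epsilon}[1+O(s^2)]$, which is holomorphic in $\epsilon$ for $|\epsilon|\le1/4$.

At $\epsilon=0$ and fixed $\varrho=r/2M$, the Regge--Wheeler operator divided by $f$ maps $\varrho^n$ to
\beq
[n(n-1)-l(l+1)]\varrho^{n-2}-(n-3)(n+1)\varrho^{n-3}.
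\eeq
There is thus a polynomial solution of degree $l+1$, which is the ingoing one.
A second solution is $\varrho^{-l}$ times a power series in $1/\varrho$, convergent for $|\varrho|>1$.
Both are single valued, so $\T=1$ at $\epsilon=0$.

\subsection*{Step 1. From the horizon to a fixed radius}

Fix a small $\eta>0$.
The claim is that there exist $s_0\ge2$ and $\epsilon_1>0$ such that, for all $l\ge2$ and $|\epsilon|\le\epsilon_1$,
\beq
\label{step1}
\left|\frac{\psi^{{\rm in}\,\prime}}{\psi^{\rm in}}(s_0)-\Lambda\right|\le\eta,\qquad
|U|\le\eta\ \text{ on }\sigma=s_0,\qquad
|\tilde U|\le\eta\ \text{ for }\sigma\ge s_0 .
\eeq

Assume $|\epsilon|e^{s_0}\le1$.
Then $|U|\le C_1(1+s^{-2})$ for $0<s\le s_0$, with $C_1$ independent of $s_0$.
The function $\zeta=\psi^{{\rm in}\,\prime}/\psi^{\rm in}-\Lambda$ obeys $\zeta'=-(2\Lambda+\zeta)\zeta-U$.
As long as $|\zeta|\le\Lambda$, this implies
\beq
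\label{ric1}
|\zeta|'\le-\Lambda|\zeta|+|U| .
\eeq

In the variable $\bar s=\Lambda s$, the suitably normalized Frobenius solution tends to $\bar s^{1/2}I_{-2i\epsilon}(\bar s)$ as $\Lambda\to\infty$.
The convergence holds with derivatives, locally uniformly in $\bar s>0$ and uniformly in $\epsilon$.
The logarithmic derivative of the limit tends to $1$ as $\bar s\to\infty$.
One can therefore fix $\bar s_0\ge2\sqrt{C_1}$ such that $|\zeta|\le\Lambda/2$ at $s=\bar s_0/\Lambda$ for all large $\Lambda$.

Beyond this point $|U|\le\Lambda^2/2$, so Eq.~\eqref{ric1} preserves the bound $|\zeta|\le\Lambda/2$.
Integrating Eq.~\eqref{ric1} over $[s_0-1,s_0]$ gives
\beq
|\zeta(s_0)|\le\tfrac12\Lambda e^{-\Lambda}+\frac{2C_1}\Lambda .
\eeq
This is less than $\eta$ for $\Lambda\ge\Lambda_0$, where $\Lambda_0$ does not depend on $s_0$.

For the finitely many remaining values of $l$, the polynomial solution shows that $\zeta\to0$ as $s\to\infty$ when $\epsilon=0$.
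Choose first $s_0$ large, and then $\epsilon_1$ small.
Continuity in $\epsilon$ and Eq.~\eqref{Uas} give Eq.~\eqref{step1}.

\subsection*{Step 2. The monodromy}

On the line $s=s_0+i\vartheta$, write any solution as
\beq
\psi=a_+e^{i\Lambda\vartheta}+a_-e^{-i\Lambda\vartheta},\qquad
\psi'=\Lambda\left(a_+e^{i\Lambda\vartheta}-a_-e^{-i\Lambda\vartheta}\right),
\eeq
and let $\|a\|=|a_+|+|a_-|$.
Equation~\eqref{Sch} gives $\|\partial_\vartheta a\|\le(\eta/\Lambda)\|a\|$.
Hence
\beq
\label{circle}
\|a(\vartheta)-a(0)\|\le\frac{C\eta}\Lambda\|a(0)\|,\qquad|\vartheta|\le4\pi .
\eeq

Since $e^{\pm2\pi i\Lambda}=-1$, the map $a(0)\mapsto a(2\pi)$ is the matrix of $\T$.
It is holomorphic in $\epsilon^2$, equals $1$ at $\epsilon=0$, and satisfies $\|\T-1\|\le C\eta/\Lambda$.
The Schwarz lemma then gives
\beq
\label{logT}
\|\ln\T\|\le\frac{C\eta}\Lambda\,\frac{|\epsilon|^2}{\epsilon_1^2}.
\eeq

Normalize $\psi^{\rm in}$ by $a_+(0)=1$, so that $a_-(0)=O(\eta/\Lambda)$ by Eq.~\eqref{step1}.
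For $\epsilon\ne0$ define
\beq
\label{frozen}
\psi=\T^{\kappa_0}\psi^{\rm in},\qquad\kappa_0=\frac{\ln\epsilon-\lambda/\epsilon^2}{2\pi i}.
\eeq
Under $\ln\epsilon\to\ln\epsilon+2\pi i$ at fixed $x$, one has $s\to s-2\pi i$ and $\kappa_0\to\kappa_0+1$.
Thus $\psi$ only changes sign.

Take $\epsilon_0\le\epsilon_1^2/2$ small.
For $|\epsilon|,|\lambda|<\epsilon_0$ and $|\arg\epsilon|<2\pi$ one then has $|\kappa_0\epsilon^2|\le\epsilon_0$.
Equations~\eqref{circle} and \eqref{logT} give
\beq
\label{data}
\psi=e^{i\Lambda\vartheta}\left[1+O(\eta/\Lambda)\right],\qquad
\frac{\psi'}\psi=\Lambda+O(\eta),\qquad|\vartheta|\le4\pi .
\eeq
The same estimates hold for $\T^\kappa\psi$ if $|\kappa\epsilon^2|\le\epsilon_0$.

\subsection*{Step 3. The imaginary rays}

Follow the rays $x=\pm iy$ outward from $y_0=|\epsilon|e^{s_0}/4$.
On them $d/ds=y\partial_y$ and $\Lambda^2-U=k^2\mp2i\epsilon y-\tilde U$.
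Write
\beq
\frac{\psi'}\psi=k+v+\zeta,\qquad v=-\frac{y^2}{2k^2}\mp\frac{i\epsilon y}k ,
\eeq
with a new remainder $\zeta$.
Since $k'+2kv=\mp2i\epsilon y$, the Riccati equation becomes
\beq
\zeta'=-(2k+2v+\zeta)\zeta+J,\qquad J=-\tilde U-v'-v^2 .
\eeq

At $\epsilon=0$ one has $v'+v^2=\frac54q^2-q$ with $q=y^2/k^2\in[0,1]$, and this is at most $1/4$ in modulus.
Fixing $\eta$ and then $\epsilon_0$ small enough, one gets $|J|\le1$, $|v|\le3/4$ and, by Eq.~\eqref{data}, $|\zeta(y_0)|\le1$.
Because $k\ge5/2$, the inequality
\beq
|\zeta|'\le-k|\zeta|+|J|
\eeq
holds as long as $|\zeta|\le1$.
It shows that $|\zeta|\le1$ for all $y\ge y_0$.

Since $k$ increases, $(|\zeta|/k)'\le-|\zeta|+|J|/k$.
Moreover, $|J|\le C(e^{-\sigma}+|\epsilon|^2+y/k)$ and $d\sigma=dy/y$.
It follows that
\beq
\int_\sigma^\infty|\zeta|\,d\sigma\le\frac1k+\int_\sigma^\infty\frac{|J|}k\,d\sigma
\le\frac C\Lambda\left(1+|\epsilon|^2\arcsinh\frac\Lambda{y_0}\right)\le C\,\frac{\ln\Lambda}\Lambda .
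\eeq
The same integral is also at most $2/y$.

A primitive of $k+v$ with respect to $\sigma$ is $\Theta-\frac12\ln k\mp i\epsilon\ln(y+k)$.
Therefore
\beq
\label{psiWKB}
\psi=\tilde c_\pm\,k^{-1/2}(y+k)^{\mp i\epsilon}\exp\left[\Theta-\int_\sigma^\infty\zeta\,d\sigma\right],\qquad\tilde c_\pm\ne0 .
\eeq

As $y\to\infty$ on the upper ray, $z=iy+\epsilon/2+O(1/y)$ and $\Theta-y\to0$.
Hence $X\sim Ae^{-iz}z^{-i\epsilon}$, with
\beq
A=\tilde c_+\,e^{i\pi/4}\,2^{-i\epsilon}e^{(i-\pi)\epsilon/2}\ne0 .
\eeq
The limit is locally uniform in $(\epsilon,\lambda)$, so $A$ is holomorphic for $\epsilon\neq0$.

Define $X_l=X/A$.
The sign change found in Step 2 cancels, so $X_l$ is single valued in $\epsilon$.
Equation~\eqref{psiWKB} is Eq.~\eqref{WKB} with $c_\pm=\tilde c_\pm/A$, and $|c_+|$ lies between two absolute constants.
Comparing the two rays at $y_0$ by means of Eq.~\eqref{data} shows that $|c_-/c_+|$ is of exact order $\Lambda^{2\im\epsilon}$.
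This proves (b) for $\epsilon\ne0$.

At a fixed point of the upper ray, (b) shows that $X_l$ and its derivative stay bounded as $\epsilon\to0$.
They therefore extend holomorphically to $\epsilon=0$, and Eq.~\eqref{RW} propagates this to all $|z|>|\epsilon|$.

If $\epsilon>0$ and $\lambda=\epsilon^2\ln\epsilon$, then $\kappa_0=0$ and $X_l$ is a multiple of $X^{\rm in}$.
On the upper ray $X^{\rm in}$ is dominated by $A^{\rm inc}e^{-i\omega r_*}\sim A^{\rm inc}\epsilon^{i\epsilon}e^{-iz}z^{-i\epsilon}$.
This proves (a).

\subsection*{Step 4. Arbitrary rays}

Let $\tilde\psi=\T^\kappa\psi/A$, and set $E^2=k^2|\tilde\psi|^2+|\tilde\psi'|^2$.
By Eqs.~\eqref{data} and \eqref{psiWKB}, $E\le C\Lambda^Ce^{\Theta}$ at $y=y_0$ for $|\arg x|\le2\pi$.
Along any ray $|\Lambda^2-U|\le k^2+2|\epsilon|y+|\tilde U|$, so that
\beq
\frac{\partial_\sigma E}E\le\frac{\partial_\sigma k}k+\frac{k^2+|\Lambda^2-U|}{2k}
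\le k+\frac{\partial_\sigma k}k+\frac{|\epsilon|y}k+\frac{|\tilde U|}{2k}.
\eeq
The first three terms integrate to $\Theta+\ln k+|\epsilon|\ln(y+k)$.
The last has a bounded integral, as in Step 3.
Hence $E\le Ck^Ce^\Theta$, and multiplying by $z^{1/2}f^{-1/4}$ gives Eq.~\eqref{crude}.
The statement on the eigenvalues of $\T$ follows from Step 2.
This proves (c) and completes the proof of Lemma~\ref{lem:rad}.

\end{document}
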